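\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\title[Erd\H{o}s--R\'enyi law in all regimes]{The Erd\H{o}s--R\'enyi law of large numbers for random walk in an arbitrary i.i.d.\ environment on $\mathbb Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\e}{\varepsilon}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{conv}[teo]{Convention}

\begin{document}

\begin{abstract}
We prove the Erd\H{o}s--R\'enyi and Shepp laws, and identify the limit, for the nearest-neighbor random walk on $\mathbb Z$ in every i.i.d.\ environment with values in $(0,1)$. Camargo, Kifer and Zeitouni treated ballistic walks in uniformly elliptic environments. Here the walk may have zero speed or be recurrent, and no moment condition is imposed.
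\end{abstract}
\maketitle

\section{Definitions and main results}

Let $(Z_n)$ be a random walk with bounded i.i.d.\ steps and Cram\'er rate function $I$. Take $x$ strictly between the mean and the essential supremum of a step, and let $k=\lfloor \log n/I(x)\rfloor$. The Erd\H{o}s--R\'enyi law \cite{ER} states that
\[
\max_{0\le t\le n-k}\frac{Z_{t+k}-Z_t}{k}\longrightarrow x\quad\text{a.s.}
\]
A companion result of Shepp \cite{Shepp} gives the same value for $\limsup_n (Z_{n+k}-Z_n)/k$.

Our subject is the corresponding question for random walk in random environment. Let $\omega=(\omega_i)_{i\in\mathbb Z}$ be i.i.d.\ with values in $(0,1)$, with law $P$ and expectation $E$, and put $\rho_i=(1-\omega_i)/\omega_i$. Under the \emph{quenched} law $\pr^\omega_y$, the walk $(X_t)_{t\ge0}$ starts at $y$ and steps from $i$ to $i+1$ with probability $\omega_i$, and to $i-1$ otherwise. The \emph{annealed} law is $\pr^a=P(d\omega)\otimes\pr_0^\omega$. The closest earlier result is the following.

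\begin{teo}[Camargo, Kifer and Zeitouni \cite{CKZ}]\label{ckz}
Suppose that $\omega_0\in[\kappa,1-\kappa]$ for some $\kappa>0$ and that $E\rho_0<1$. If $k=k(n)\sim A\log n$ with $A>0$, then $\max_{t\le n-k}(X_{t+k}-X_t)/k$ converges $\pr^a$-a.s.\ to $\inf\{x>0:I^*(x)>1/A\}$.
\end{teo}

Here $I^*$ is defined by a variational problem involving the walk conditioned never to return to the origin. The hypothesis $E\rho_0<1$ says that the walk has positive speed. We remove both hypotheses and treat increments of both signs. In the setting of Theorem~\ref{ckz}, we also find that $I^*$ can be replaced by the ordinary annealed rate function.

\subsection{The potential and the exponent $s$}
Define $V$ by $V(0)=0$ and $V(j)-V(j-1)=\log\rho_j$. The walk is reversible with respect to $\pi(y)=e^{-V(y)}/\omega_y$. Put $\tau_y=\inf\{t\ge0:X_t=y\}$ and
\[
S(y,z)=\sum_{j=y}^{z}e^{V(j)-V(y)},\qquad y\le z\le\infty .
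\]
For finite $z$, the gambler's ruin formula \cite[Section 2.1]{Zeitouni} reads
\begin{equation}\label{ruin}
\pr^\omega_{y+1}[\tau_{z+1}<\tau_y]=1/S(y,z).
\end{equation}
The walk is a.s.\ recurrent, a.s.\ transient to $+\infty$, or a.s.\ transient to $-\infty$ \cite{Solomon}. Since we may pass to the mirror image $-X$, the following costs no generality.

\begin{conv}\label{orient}
We have $\limsup_n X_n=+\infty$ a.s. Equivalently, $\sum_{j\le0}e^{V(j)}=\infty$ a.s.
\end{conv}

Set
\[
s=\sup\{\theta\ge0:E\rho_0^\theta\le1\}\in[0,\infty],\qquad \sigma=\min(s,1).
\]
Then $s\ge1$ if and only if $E\rho_0\le1$, and $s=\infty$ if and only if $\rho_0\le1$ a.s. The case $s=0$ contains every recurrent walk other than the simple symmetric one. It also contains the transient walks for which $\rho_0$ has no finite positive moment.

\subsection{Rate functions}
For a random variable $Y(\omega)\in[0,1]$ write $\|Y\|_\theta=(EY^\theta)^{1/\theta}$ if $0<\theta\le1$, and $\|Y\|_0=\exp E\log Y$. Recall that $\|Y\|_\theta\downarrow\|Y\|_0$ as $\theta\downarrow0$. Define
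\begin{equation}\label{defI}
I^\pm_\theta(x)=-\lim_{k\to\infty}\frac1k\log\big\|\pr_0^\omega[\pm X_k\ge xk]\big\|_\theta ,
\end{equation}
where $x\in[-1,1]$ if $\theta>0$, and $x\in(0,1]$ if $\theta=0$. The values $\theta=1$ and $\theta=0$ give the annealed and the quenched large deviation rates, which are studied in \cite{GH,Zerner,CGZ}. The next lemma is proved in Section~\ref{sec-rates}.

\begin{lemma}\label{exist}
The limits \eqref{defI} exist in $[0,\infty]$, and $I^+_\theta(1)=-\log\|\omega_0\|_\theta$, $I^-_\theta(1)=-\log\|1-\omega_0\|_\theta$. For $\theta>0$ the function $I_\theta^\pm$ is finite, continuous, convex and nondecreasing, it vanishes at $-1$, and
\begin{equation}\label{fekete}
\big\|\pr_0^\omega[\pm X_k\ge xk]\big\|_\theta\le e^{-kI^\pm_\theta(x)}\qquad\text{for all }k\ge1 .
\end{equation}
\end{lemma}

Let $J$ be the convex hull of $\min(I_1^-,I_1^+)$ on $[0,1]$, that is,
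\begin{equation}\label{defJ}
J(x)=\min\big\{uI_1^-(x_1)+(1-u)I_1^+(x_2)\big\},
\end{equation}
where the minimum is over $u,x_1,x_2\in[0,1]$ with $ux_1+(1-u)x_2=x$.

\subsection{Statement of main result}
Define $R^+$ and $R^-$ by
\begin{equation}\label{defR}
\begin{array}{lll}
R^+=I_1^+, & R^-=I_1^-, & \text{if } s\ge1,\\[2pt]
R^+=\min\{J/s,\ I_s^-\},\quad & R^-=I_s^-,\quad & \text{if } 0<s<1,\\[2pt]
R^+=I_0^-, & R^-=I_0^-, & \text{if } s=0.
\end{array}
\end{equation}
When $s<1$ these formulas are used on $(0,1]$, and we put $R^\pm=0$ on $[-1,0]$.

\begin{teo}\label{main}
Let $\omega$ be any i.i.d.\ environment with values in $(0,1)$, oriented as in Convention~\ref{orient}. Let $k=k(n)$ be positive integers with $k(n)/\log n\to A\in(0,\infty)$. Then, for either sign, $\pr^a$-almost surely,
\[
\lim_{n\to\infty}\ \max_{0\le t\le n-k}\frac{\pm(X_{t+k}-X_t)}{k}
=\limsup_{n\to\infty}\frac{\pm(X_{n+k}-X_n)}{k}=x^\pm(A),
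\]
where
\[
x^\pm(A)=\sup\{x\in[-1,1]:R^\pm(x)\le 1/A\}.
\]
\end{teo}

Thus ballistic walks are governed by the annealed rate function, and recurrent walks by the quenched one. For a transient walk with $s=0$, the increments to the \emph{right} are governed by the quenched cost of moving to the \emph{left}. The formula for $0<s<1$ has no redundant part: Appendix~\ref{app} shows that either term of the minimum can be the smaller one, and that $J$ cannot be replaced by $\min(I_1^-,I_1^+)$. The proof also gives the longest run in closed form.

\begin{cor}\label{runs}
Let $\ell_n$ be the length of the longest run of steps to the right among the first $n$ steps. Then $\ell_n/\log n\to1/R^+(1)$ a.s., where
\[
R^+(1)=\begin{cases}-\log E\omega_0,& s\ge1,\\
-s^{-1}\log\max\{E\omega_0,\ E(1-\omega_0)^s\},&0<s<1,\\
-E\log(1-\omega_0),&s=0.\end{cases}
\]
\end{cor}

\subsection{Proof strategy}
We estimate the waiting time for a large increment. As in \cite{CKZ}, independence is found in space and not in time. When $s<1$, most of the time is spent in traps, and a trap offers exponentially many attempts at a fast crossing. We handle these by time reversal. A fast crossing to the right either ends at a site never visited before, or ends an excursion to the left of a visited site. An excursion ends with a fast crossing to the right exactly as often as it begins with a fast crossing to the left. This produces the term $I_s^-$ in $R^+$, while the crossings that reach a new site produce $J/s$.

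When $s=0$, the range of the walk is too small to contain exponentially rare stretches of environment. We must then find a typical stretch next to a heavily visited site. Without moment assumptions, there is no reason for the environment next to the bottom of a valley to be typical. Lemma~\ref{select} gets around this by averaging over the last exits of $V$ from levels slightly above the bottom.

\subsection{Notation}
The letter $C$ denotes finite constants that may depend on $P$ and on fixed parameters. For a finite path $\gamma$ starting at $y$, we write $\pr_y^\omega[\gamma]$ for the probability that the walk begins with $\gamma$, and similarly for a set of paths. The time reversal of $\gamma$ is $\check\gamma$.

We call $P$ \emph{nestling} if $P[\rho_0<1]$ and $P[\rho_0>1]$ are both positive. Suppose that two walks start at sites $y\le y'$ of equal parity, in environments $\omega\le\omega'$, and are driven by the same sequence of uniform variables. Then they stay ordered. We call this the \emph{monotone coupling}.

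\section{Hitting time and excursion estimates}

If $P[\rho_0=1]<1$, then $\theta\mapsto E\rho_0^\theta$ is strictly convex where finite. Hence $E\rho_0^\theta<1$ for $0<\theta<s$, and
\begin{equation}\label{Smom}
E\,S(0,\infty)^\theta\le\sum_{j\ge0}(E\rho_0^\theta)^j<\infty\qquad\text{for }0<\theta<\sigma .
\end{equation}
The same computation for the mirror image, together with Convention~\ref{orient}, shows that
\begin{equation}\label{nest}
\text{if }s<\infty,\text{ then }E\rho_0^{-\theta}>1\text{ for all }\theta>0,\text{ and $P$ is nestling.}
\end{equation}

Let $U(y,z)$ be the number of steps from $y$ to $y+1$ up to time $\tau_{z+1}$, with $\tau_\infty=\infty$. By \eqref{ruin} and the strong Markov property,
\begin{equation}\label{geom}
\ex_0^\omega U(y,z)\le S(y,z),\qquad
\pr_0^\omega[\tau_{z+1}<\infty,\ U(y,z)\le a]\le \frac{a}{S(y,z)} .
\end{equation}
The first bound holds for all $y\le z$ and the second for $0\le y\le z<\infty$. Neither uses Convention~\ref{orient}. Under that convention, the first is an equality when $y\ge0$. Put
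\[
z(h)=\inf\Big\{j\ge0:V(j)-\min_{0\le i\le j}V(i)\ge h\Big\}.
\]
The next two lemmas are well known under stronger assumptions, see \cite{KKS,Zeitouni}.

\begin{lemma}\label{barrier}
Let $s<\infty$. For every $\theta>s$ there is $C$ such that $P[V(\lceil Ch\rceil)\ge h]\ge e^{-\theta h}$ for all large $h$. Moreover, $\limsup_{h\to\infty}h^{-1}\log z(h)\le s$ a.s.
\end{lemma}

\begin{proof}
The function $\Lambda(\lambda)=\log E\rho_0^\lambda$ is convex and lower semicontinuous, so it is the Legendre transform of its Legendre transform $\Lambda^*\ge0$. Since $\Lambda(\theta)>0$, there are $0<b<a$ with $\Lambda^*(a)<\theta b$. Cram\'er's theorem in $\mathbb R$ needs no moment assumption \cite[Theorem 2.2.3]{DZ}, and gives $P[V(n)>bn]\ge e^{-n\Lambda^*(a)+o(n)}$. The first claim follows with $C=1/b$. For the second, apply the first to disjoint intervals of length $\lceil Ch\rceil$ in $[0,e^{\theta'h}]$, where $\theta'>\theta$, and use the Borel--Cantelli lemma along integer $h$.
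\end{proof}

\begin{lemma}\label{hit}
If $P[\rho_0=1]<1$, then $\log\tau_N/\log N\to1/\sigma\in[1,\infty]$ a.s. If $s<\infty$, then also $\log\tau_{-N}/\log N\to\infty$ a.s.
\end{lemma}

\begin{proof}
We always have $\tau_N\ge N$. If $s<\infty$, apply \eqref{geom} with $z=z(h)$ and with $y$ a minimizer of $V$ on $[0,z]$. This gives $\pr_0^\omega[\tau_{z(h)+1}\le e^h/h^2]\le h^{-2}$. By Borel--Cantelli and Lemma~\ref{barrier}, $\liminf\log\tau_N/\log N\ge1/s$. The same argument applies to the mirror image, whose exponent is $0$ by \eqref{nest}. This proves the claim about $\tau_{-N}$.

Now let $0<\theta<\sigma$ and $\e>0$. By \eqref{Smom}, \eqref{geom} and Jensen's inequality, $\ex^aU(y,\infty)^\theta\le C$. In particular the walk is transient, so it spends a finite time in $(-\infty,0]$. Also $\sum_{y\ge0}(1+y)^{-1-\e}U(y,\infty)^\theta<\infty$ a.s. Hence, almost surely,
\[
\tau_N^\theta\le O(1)+2\sum_{y=0}^{N-1}U(y,\infty)^\theta=O(N^{1+\e}).\qedhere
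\]
\end{proof}

A \emph{left excursion at $y$} is a piece of the trajectory that starts just after a step from $y+1$ to $y$ and ends just before the next step from $y$ to $y+1$. By Convention~\ref{orient} it is finite. Given $\omega$ and the past, it equals a given closed path $\gamma$ from $y$ in $(-\infty,y]$ with probability $\pr_y^\omega[\gamma]\omega_y=\pr_y^\omega[\check\gamma]\omega_y$. Its law is therefore invariant under time reversal.

\begin{lemma}\label{excursion}
Let $0\le y\le z<\infty$ and $a,b\ge0$. Let $\Gamma$ be a set of paths of equal length that start at $y$ and stay in $(-\infty,y]$. Suppose that $\pr_y^\omega[\Gamma]\ge e^{-a}$ and $S(y,z)\ge e^{a+2b}$. Then, with $\pr_0^\omega$-probability at least $1-4e^{-b}$, the trajectory before $\tau_{z+1}$ contains both a path of $\Gamma$ and the reversal of a path of $\Gamma$.
\end{lemma}

\begin{proof}
Let $n=\lceil e^{a+b}\rceil$. By \eqref{geom}, outside an event of probability $2e^{-b}$, at least $n$ left excursions at $y$ are completed before $\tau_{z+1}$. The probability that $n$ excursions occur and none of them begins with a path of $\Gamma$ is at most $(1-e^{-a})^n\le e^{-b}$. By reversal invariance, the same bound holds for none of them ending with a reversed path of $\Gamma$.
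\end{proof}

\section{A reduction to waiting times, large deviations, and proof of Theorem \ref{main}}

This section states the two estimates on which the theorem rests and deduces the theorem from them. Their proofs occupy Sections~\ref{sec-rates}--\ref{sec-zero}.

\subsection{Crossing probabilities}
For $x\in[0,1]$ and integers $m,k\ge0$, set
\begin{align*}
p_k^+(x;y)&=\pr^\omega_{y+1}[X_k-X_0\ge xk,\ \tau_y>k],\\
p_k^-(x;y)&=\pr^\omega_{y}[X_0-X_k\ge xk,\ \tau_{y+1}>k],\\
q_{m,k}^+(y)&=\pr^\omega_{y+1}[\tau_{y+1+m}\le k,\ \tau_{y+1+m}<\tau_y],\\
q_{m,k}^-(y)&=\pr^\omega_{y}[\tau_{y-m}\le k,\ \tau_{y-m}<\tau_{y+1}].
\end{align*}
These depend only on the environment in $(y,y+k]$, $(y-k,y]$, $(y,y+m]$ and $(y-m,y]$, respectively. We omit $y$ when $y=0$. Reversing paths gives
\begin{equation}\label{rev}
q^-_{m,k}(m)=e^{V(m)}q^+_{m,k}(0).
\end{equation}

\begin{lemma}\label{rates}
Let $P$ be nestling.
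\begin{enumerate}
\item[(a)] For $\theta\in(0,1]$ there is $C$ such that, for all $k\ge1$, $x\in[0,1]$ and $m=\lceil xk\rceil$,
\[
\tfrac1k\big\|\pr_0^\omega[\pm X_k\ge xk]\big\|_\theta\le\|q^\pm_{m,k}\|_\theta
\le e^{C\sqrt k}\|p_k^\pm(x)\|_\theta\le e^{C\sqrt k-kI_\theta^\pm(x)} .
\]
In particular $I^\pm_\theta(0)=0$ and $\|p_k^\pm(x)\|_\theta=e^{-kI_\theta^\pm(x)+o(k)}$.
\item[(b)] For $x\in(0,1]$,
\[
\lim_{\theta\downarrow0}I_\theta^\pm(x)=I_0^\pm(x)=-\lim_{k\to\infty}\tfrac1kE\log p_k^\pm(x).
\]
If $I_0^\pm(1)=\infty$, then $I_0^\pm\equiv\infty$. Otherwise $I_0^\pm$ is continuous, convex and nondecreasing, with $I_0^\pm(0+)=0$. If $\log\rho_0$ is integrable, then $I_0^-(x)=I_0^+(x)-xE\log\rho_0$.
\item[(c)] If $E\rho_0\le1$, then $J=I_1^+\le I_1^-$ on $[0,1]$. If $E\rho_0\ge1$ and $E\rho_0^{-1}\ge1$, then $J>0$ on $(0,1]$.
\end{enumerate}
\end{lemma}

The last identity in (b) is the symmetry relation of \cite{GH,CGZ}.

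\subsection{A logarithmic estimate for waiting times}
Let
\[
T_k^\pm(x)=\inf\{t\ge k:\pm(X_t-X_{t-k})\ge xk\}.
\]

\begin{prop}\label{wait}
Let $x\in(0,1]$, or let $s=\infty$ and $x\in[-1,1]$. Then
\[
\lim_{k\to\infty}\frac1k\log T_k^\pm(x)=R^\pm(x),\qquad\pr^a\text{-a.s.}
\]
\end{prop}

For the simple symmetric walk, put $\alpha=\pr^a[\pm X_k\ge xk]$. The proposition then follows from $\pr^a[T_k^\pm(x)\le n]\le n\alpha$ and $\pr^a[T_k^\pm(x)>n]\le(1-\alpha)^{\lfloor n/k\rfloor}$. In Sections~\ref{sec-lower}--\ref{sec-zero} we therefore assume that $P[\rho_0=1]<1$.

\subsection{Proof of Theorem \ref{main}}
\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $s=0$ and $I_0^-\equiv\infty$. Then $x^\pm(A)=0$. Proposition~\ref{wait}, used with both signs, gives $\max_{t\le n}|X_{t+k}-X_t|/k\to0$, as required.

In all other cases, fix a sign and drop it from the notation. The function $J$ is convex, and it is lower semicontinuous by \eqref{defJ}, so it is continuous. By Lemmas~\ref{exist} and~\ref{rates}, $R$ is continuous and nondecreasing, with $R(-1)=0<R(1)$, and $R(0)=0$ if $s<\infty$. It is the minimum of at most two convex functions vanishing at $-1$, so it is strictly increasing where it is positive. Hence Proposition~\ref{wait} applies to all $x\le1$ near $x(A)$, and gives $T_{k(n)}(x)=n^{AR(x)+o(1)}$. For large $n$ this is less than $n$ if $x<x(A)$, and greater than $n+k(n)$ if $x>x(A)$. This proves the convergence of the maximum and bounds the upper limit by $x(A)$.

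For the remaining bound, take $x<x(A)$ with $R(x)>0$ and put $n_l=T_l(x)-l$. Then $k(n_l)/l\to AR(x)<1$. At most $(1-x)l/2$ of the $l$ steps after time $n_l$ go in the wrong direction. So the upper limit is at least $1-(1-x)/(AR(x))$. This tends to $x(A)$ as $x\uparrow x(A)$, because either $AR(x(A))=1$ or $x(A)=1$.
\end{proof}

Corollary~\ref{runs} is the case $x=1$ of Proposition~\ref{wait}, since $\ell_n\ge k$ exactly when $T_k^+(1)\le n$. To compute $R^+(1)$, use $J(1)=\min\{I_1^-(1),I_1^+(1)\}$ and $E(1-\omega_0)\le E(1-\omega_0)^s$ for $s<1$.

\section{Proof of Lemmas \ref{exist} and \ref{rates}}\label{sec-rates}

Convention~\ref{orient} is not used in this section, so statements about both signs need only be proved for the sign $+$. Splitting a path at its last visit to $y+1$ gives
\begin{equation}\label{last}
\pr^\omega_{y+1}[\tau_{y+1+m}\le t]\le t\,q^+_{m,t}(y),\qquad t\ge1 .
\end{equation}
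For $L\ge1$ and $\lambda>0$ it follows that
\[
\ex_1^\omega e^{-\lambda\tau_{L+1}}\le Y_{L,\lambda}:=\min\Big\{1,\sum_{t\ge L}te^{-\lambda t}q^+_{L,t}\Big\},
\]
and $Y_{L,\lambda}$ depends only on $\omega_1,\dots,\omega_L$. By Chebyshev's inequality and the strong Markov property, $\pr_1^\omega[X_k-X_0\ge xk]$ is at most $e^{\lambda k}$ times a product of $\lfloor xk/L\rfloor$ independent copies of $Y_{L,\lambda}$. Thus, once the limit \eqref{defI} is known to exist,
\begin{equation}\label{cheb}
I_\theta^+(x)\ge-\lambda-\frac xL\log\|Y_{L,\lambda}\|_\theta,\qquad x,\theta\in(0,1].
\end{equation}
Note that $Y_{1,\lambda}=\min\{1,c_\lambda\omega_1\}$ with $c_\lambda=e^{-\lambda}(1-e^{-\lambda})^{-2}$.

\begin{proof}[Proof of Lemma \ref{exist}]
We use the subadditivity argument of Avena, den Hollander and Redig \cite{AHR}. Put $f_k(x;y)=\pr_y^\omega[X_k-X_0\ge xk]$. Let $(k+l)x''=kx+lx'$, and let $m$ be the least integer $\ge xk$ with the parity of $k$. The monotone coupling gives
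\begin{equation}\label{super}
f_{k+l}(x'';0)\ge f_k(x;0)f_l(x';m).
\end{equation}
Both factors are nondecreasing in $\omega$. By Harris' inequality \cite{Harris} for $\theta>0$, and by linearity for $\theta=0$,
\[
\|f_{k+l}(x'';0)\|_\theta\ge\|f_k(x;0)\|_\theta\|f_l(x';0)\|_\theta .
\]
If $\|\omega_0\|_\theta>0$, Fekete's lemma gives a finite limit and \eqref{fekete}. Taking $k=l$ gives midpoint convexity, and hence convexity, since $I_\theta^+$ is monotone. If $\theta=0$ and $\|\omega_0\|_0=0$, the limit is infinite because $f_k(x;0)\le k\omega_0$ for $x>0$.

The values at $\pm1$ are clear. Only continuity at $1$ remains. For $\theta>0$, \eqref{cheb} with $L=1$ gives $I_\theta^+(1-)\ge I_\theta^+(1)+2\log(1-e^{-\lambda})$, and we let $\lambda\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{rates}]
(a) By \eqref{last} and the strong Markov property,
\begin{equation}\label{compare}
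p_k^+(x)\le f_k(x;1)\le k\,q^+_{m,k},\qquad p_k^+(x)\ge q^+_{m,k}\,p_k^+(0;m).
\end{equation}
The last two factors are independent. By \eqref{fekete} it suffices to show that $\|p_k^+(0)\|_\theta\ge e^{-C\sqrt k}$. If $\rho_1,\dots,\rho_L\le1$, then \eqref{ruin} gives $\pr_1^\omega[\tau_L<\tau_0]\ge1/L$ and $\pr_L^\omega[\tau_0<\tau_{L+1}]=e^{V(L)}/S(0,L)\le1/(L+1)$. Consequently
\begin{equation}\label{trap}
p_k^+(0)\ge L^{-1}\big(L/(L+1)\big)^k\ge L^{-1}e^{-k/L}.
\end{equation}
Such environments have probability $P[\rho_0\le1]^L$. Take $L=\lceil\sqrt k\rceil$.

(b) If $E\log\omega_0=-\infty$, then \eqref{cheb} with $L=1$ shows that $I_\theta^+(x)\to\infty$, and all three quantities are infinite. So assume that $E\log\omega_0>-\infty$. For $x,x'\ge0$, inequality \eqref{super} also holds with $p^+$ in place of $f$. Hence $\bar I(x)=-\lim k^{-1}E\log p_k^+(x)$ exists and is finite, convex and nondecreasing. Also $I_\theta^+\le I_0^+\le\bar I$.

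For every $L$, the positive half-line a.s.\ contains $L$ consecutive sites with $\rho_i\le1$. By walking straight to them and using \eqref{trap}, we get $k^{-1}\log p_k^+(0)\to0$ a.s. For integers $1\le M\le j$, the sequence $-\log p^+_{2nj}(M/j)$, $n\ge1$, is subadditive with respect to the shift by $2M$. Kingman's theorem \cite{Kingman} and \eqref{compare} now give
\begin{equation}\label{inprob}
-\frac1{2nj}\log q^+_{2nM,2nj}\longrightarrow\bar I(M/j)\quad\text{in probability, as }n\to\infty.
\end{equation}
Since $q^+_{m,k}\ge\omega_1\cdots\omega_m$ for $m\le k$, this implies $\bar I(0+)=0$.

Fix $x\in(0,1)$ and a supporting line $x'\mapsto cx'-\lambda_0$ of $\bar I$ at $x$. Then $c,\lambda_0\ge0$. Fix $\lambda>\lambda_0$ and integers $1\le M\le M'$ with $\lambda M'>cM$, and put $L=2nM$. For $M\le j\le M'$ and $2n(j-1)<t\le2nj$, \eqref{inprob} gives
\[
e^{-\lambda t}q^+_{L,t}\le e^{-2n(j-1)\lambda}\,q^+_{L,2nj}\le e^{2n\lambda-cL+o(n)},
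\]
where $o(n)/n\to0$ in probability. The terms of $Y_{L,\lambda}$ with $t>2nM'$ add up to at most $e^{-cL}$ for large $n$. Since $Y_{L,\lambda}\le1$, Fatou's lemma yields
\[
\liminf_{n\to\infty}\big(-L^{-1}E\log Y_{L,\lambda}\big)\ge c-\lambda/M .
\]
In \eqref{cheb} let $\theta\downarrow0$, $n\to\infty$, $M\to\infty$ and $\lambda\downarrow\lambda_0$, in this order. We obtain $\lim_{\theta\downarrow0}I_\theta^+(x)\ge cx-\lambda_0=\bar I(x)$, so the three quantities agree. At $x=1$ they all equal $-E\log\omega_0$. The function $I_0^+$ is continuous at $1$ because it is a supremum of continuous nondecreasing functions. Finally, the symmetry relation follows from \eqref{rev} and \eqref{inprob} for rational $x$, and then by continuity.

(c) The probability $q^+_{m,k}$ is nondecreasing in $\omega$, whereas $e^{V(m)}$ is nonincreasing. If $E\rho_0\le1$, then \eqref{rev} and Harris' inequality give $Eq^-_{m,k}\le(E\rho_0)^mEq^+_{m,k}\le Eq^+_{m,k}$. The first claim now follows from (a).

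Suppose that $E\rho_0\ge1$. Fix $x\in(0,1]$ and an integer $L>2/x$. Replacing $\omega_{iL}$ by $1$ for all $i$ can only increase $\pr^a[X_k\ge xk]$. After this change, the times $\tau_{(i+1)L}-\tau_{iL}$ are i.i.d.\ under the annealed law. Their mean is at least $\sum_{y=0}^{L-1}ES(y,L-1)\ge L^2/2>L/x$. As they are nonnegative, the probability that $\lfloor xk/L\rfloor$ of them add up to at most $k$ is exponentially small. So $I_1^+>0$ on $(0,1]$. Likewise $I_1^->0$ on $(0,1]$ if $E\rho_0^{-1}\ge1$. The minimum in \eqref{defJ} is attained, so $J>0$ on $(0,1]$.
\end{proof}

\section{Proof of the lower bound in Proposition \ref{wait}}\label{sec-lower}

We show that $\liminf k^{-1}\log T_k^\pm(x)\ge R^\pm(x)$ a.s. We may assume that $R^\pm(x)>0$.

\subsection{The case $s=\infty$}
Here $\rho_i\le1$ and $E\rho_0<1$. By \eqref{geom}, the quenched mean number of visits to $y$ is at most
\[
S(y,\infty)/\omega_y\le2k+2S(y+k,\infty).
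\]
The right side has expectation at most $Ck$, and it is independent of $\pr_y^\omega[\pm(X_k-X_0)\ge xk]$. Summing over $|y|\le n$ and using \eqref{fekete}, we get $\pr^a[T_k^\pm(x)\le n]\le Cnk\,e^{-kI_1^\pm(x)}$. The Borel--Cantelli lemma completes this case.

\subsection{Fast excursions and fast first passages}
Let $s<\infty$, so that $P$ is nestling. Put $m=\lceil xk\rceil-1$, with $k$ so large that $m\ge1$. Call a left excursion at $y$ \emph{fast} if it visits $y-m$ during its first $k$ steps or during its last $k$ steps. Given $\omega$ and the past, this has probability at most $2q^-_{m,k}(y)$, by reversal invariance. For $y\ge0$, let $D(y)$ be the event that the walk visits $y-m$ during $[\tau_{y+1}-k,\tau_{y+1}]$.

\begin{lemma}\label{dichotomy}
By time $T_k^-(x)$, a fast left excursion has begun at some site. By time $T_k^+(x)$, either a fast left excursion has begun at some site, or the walk has visited a site $y\ge0$ for which $D(y)$ occurs. Moreover, uniformly in $y\ge0$,
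\begin{equation}\label{Dbound}
\pr^a[D(y)]\le e^{-kJ(x)+o(k)} .
\end{equation}
\end{lemma}

\begin{proof}
If $X_{t+k}\le X_t-m-1$, then a fast left excursion at $X_t-1$ begins during $(t,t+k]$. If $X_{t+k}\ge X_t+m+1$, put $y=X_t+m$. If $y+1$ was visited before time $t$, then $t$ belongs to a left excursion at $y$ that ends before $t+k$, and this excursion is fast. Otherwise $y\ge0$ and $D(y)$ occurs.

On $D(y)$, one of the $U(y-m,y)$ steps from $y-m$ to $y-m+1$ is followed by a passage to $y+1$ that avoids $y-m$ and takes at most $k$ steps. By \eqref{geom} and stationarity,
\[
\pr^a[D(y)]\le E\big[S(0,m)q^+_{m,k}\big]=\sum_{j=0}^mE\big[e^{V(j)}q^+_{m,k}\big].
\]
Splitting at $\tau_{j+1}$ and using \eqref{last}, we get $q^+_{m,k}\le k\sum_{l=0}^kq^+_{j,l}(0)\,q^+_{m-j,k-l}(j)$. By \eqref{rev} and independence,
\[
\pr^a[D(y)]\le k\sum_{j=0}^m\sum_{l=0}^kEq^-_{j,l}\;Eq^+_{m-j,k-l}.
\]
A term vanishes unless $j\le l$ and $m-j\le k-l$. In that case Lemma~\ref{rates}(a) and \eqref{defJ}, with $u=l/k$, bound it by $e^{2C\sqrt k-kJ(m/k)}$. Since $J$ is continuous, \eqref{Dbound} follows.
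\end{proof}

\subsection{The case $0<s<\infty$}
By Lemma~\ref{rates}(c), throughout this range we have $R^-=I_\sigma^-$ and $R^+=\min\{J/\sigma,I_\sigma^-\}$ on $(0,1]$. Fix $0<c<\sigma R^\pm(x)$, and choose $0<\theta<\sigma$ with $c<\theta I_\sigma^-(x)$. The variables $S(y,\infty)$ and $q^-_{m,k}(y)$ are independent. By \eqref{geom}, \eqref{Smom} and Lemma~\ref{rates}(a), the annealed probability that a fast left excursion ever occurs at $y$ is at most
\begin{align*}
E\min\{1,2S(y,\infty)q^-_{m,k}(y)\}&\le 2\,E\,S(0,\infty)^\theta\,\|q^-_{m,k}\|_\theta^\theta\\
&\le C\|q^-_{m,k}\|_\sigma^\theta\le e^{-k\theta I_\sigma^-(x)+o(k)}.
\end{align*}
So a.s., for all large $k$, no fast excursion occurs at a site with $|y|\le e^{ck}$. For the sign $+$ we have $c<J(x)$, and \eqref{Dbound} also excludes $D(y)$ at these sites. The walk is bounded below, so Lemma~\ref{dichotomy} gives $T_k^\pm(x)\ge\tau_{\lfloor e^{ck}\rfloor}$ for large $k$. By Lemma~\ref{hit}, the right side is $e^{ck/\sigma+o(k)}$.

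\subsection{The case $s=0$}
Fix $0<c<I_0^-(x)$. By Lemma~\ref{rates}(b) there is $\theta\in(0,1]$ with $I_\theta^-(x)>c$. The annealed probability that one of the first $e^{ck}$ left excursions at $y$ is fast is at most
\[
E\min\{1,2e^{ck}q^-_{m,k}\}\le e^{-k\theta(I_\theta^-(x)-c)+o(k)}.
\]
Also $J(x)>0$, by \eqref{nest} and Lemma~\ref{rates}(c). Choose $0<\e<\min\{J(x),\theta(I_\theta^-(x)-c)\}$. Almost surely, for large $k$, neither such an excursion nor $D(y)$ occurs at a site with $|y|\le e^{\e k}$. By Lemma~\ref{hit}, for large $k$ the walk visits only such sites up to time $e^{ck}$. Lemma~\ref{dichotomy} gives $T_k^\pm(x)>e^{ck}$. \qed

\section{Proof of the upper bound in Proposition \ref{wait} for $s>0$}\label{sec-upper}

Write $N=\lfloor e^{ck}\rfloor$, where $c>0$. By Lemma~\ref{hit}, it suffices to prove, for each $c>\sigma R^\pm(x)$, that
\begin{equation}\label{goal}
T_k^\pm(x)\le\tau_N\quad\text{for all large $k$, almost surely.}
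\end{equation}

\subsection{The case $s\ge1$}
Consider the $k$ steps that follow each of the times $\tau_{2ki}$, $i\ge0$. These pieces are independent under $\pr_0^\omega$, and their quenched laws depend on disjoint parts of $\omega$. Their increments are therefore i.i.d.\ under $\pr^a$. Thus
\[
\pr^a[T_k^\pm(x)>\tau_N]\le\big(1-e^{-kI_1^\pm(x)+o(k)}\big)^{\lfloor N/2k\rfloor},
\]
which is summable for $c>I_1^\pm(x)$.

\subsection{The case $0<s<1$: first passages}
We prove \eqref{goal} for the sign $+$ and $c>J(x)$. Let $u,x_1,x_2$ attain the minimum in \eqref{defJ}. Round $u(k-1)$ up or down to an integer $k_1$ so that, with $k_2=k-1-k_1$, we have $x_1k_1+x_2k_2\ge x(k-1)$. For $y\ge k$ and $t=\tau_{y+1}$, let
\[
B(y)=\{X_{t-1}-X_{t-1-k_1}\ge x_1k_1,\ \ X_{t+k_2}-X_t\ge x_2k_2\}.
\]
On $B(y)$ the walk advances by at least $xk$ in $k$ steps.

Let $\gamma$ be a path of $k_1$ steps in $(-\infty,y]$ from a site $w$ to $y$, so that $w\ge0$. The quenched mean number of visits to $w$ before $\tau_{y+1}$ is $S(w,y)/\omega_w\ge e^{V(y)}\pi(w)$. Hence $\gamma$ is the piece of the trajectory ending at time $t-1$ with probability at least
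\[
e^{V(y)}\pi(w)\pr_w^\omega[\gamma]\,\omega_y=e^{V(y)}\pi(y)\pr_y^\omega[\check\gamma]\,\omega_y=\pr_y^\omega[\check\gamma].
\]
Summing over $\gamma$ and using the Markov property at time $t$, we get
\[
\pr_0^\omega[B(y)]\ge p^-_{k_1}(x_1;y)\,p^+_{k_2}(x_2;y).
\]
The two factors are independent, so the product has expectation $e^{-kJ(x)+o(k)}$ by Lemma~\ref{rates}(a). The event $B(y)$ is determined by the path between $\tau_{y-k}$ and $\tau_{y+k}$. For $y=k,3k,5k,\dots$, these events are therefore independent under $\pr_0^\omega$, and the lower bounds are independent under $P$. We conclude that
\[
\pr^a[T_k^+(x)>\tau_N]\le\big(1-e^{-kJ(x)+o(k)}\big)^{\lfloor N/2k\rfloor},
\]
which is summable.

\subsection{The case $0<s<1$: traps}
Put $I=I_s^-(x)$. We prove \eqref{goal} for both signs and $c>sI$. With $K=\lfloor k(I+1)\rfloor$, Lemma~\ref{rates}(a) gives
\[
e^{-ksI+o(k)}=E\,p_k^-(x)^s\le e^{-sK}+\sum_{a=1}^Ke^{-s(a-1)}P[p_k^-(x)\ge e^{-a}].
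\]
So there is a deterministic $a_k\in[1,K]$ with $P[p_k^-(x)\ge e^{-a_k}]\ge e^{sa_k-ksI+o(k)}$. Choose $\theta>s$ and $\e>0$ such that
\[
c':=sI+(\theta-s)(I+1)+\theta\e<c .
\]
Let $h=a_k+\e k$, and take $C$ from Lemma~\ref{barrier}. The events
\[
p_k^-(x;y)\ge e^{-a_k}\qquad\text{and}\qquad V(y+\lceil Ch\rceil)-V(y)\ge h
\]
are independent. Their intersection has probability at least $e^{-c'k+o(k)}$ and depends on $O(k)$ consecutive sites. By Borel--Cantelli, a.s.\ for large $k$ both occur at some $y\ge0$ with $z:=y+\lceil Ch\rceil<N$. Apply Lemma~\ref{excursion} to the set of paths defining $p_k^-(x;y)$, with $a=a_k$ and $b=\e k/2$. It gives
\[
\pr_0^\omega\big[\max\{T_k^+(x),T_k^-(x)\}>\tau_N\big]\le4e^{-\e k/2},
\]
and \eqref{goal} follows. \qed

\section{Selection of a typical site, and proof of the upper bound for $s=0$}\label{sec-zero}

\subsection{A selection lemma}
Assume that $P[\rho_0>1]>0$. Fix $h,d>0$ and let $z=z(h+d)$, which is a.s.\ finite. We remove the overshoot at $z$ by setting
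\[
\tilde V(j)=V(j)\ \text{ for }j<z,\qquad \tilde V(z)=\min_{0\le i\le z}V(i)+h+d\le V(z).
\]
Let
\[
\mathcal Y=\Big\{y\in[0,z):\max_{y<j\le z}\tilde V(j)\ge V(y)+h\Big\}.
\]
Although $z$ may be far larger than $h$, the following bound does not involve its size.

\begin{lemma}\label{select}
Let $G_0$ be an event determined by the environment in $(-K,0]$, where $K$ is a positive integer. Let $G_y$ be its translate to $(y-K,y]$. Then
\[
P[\,G_y\text{ fails for every }y\in\mathcal Y\,]\le\Big(2+\frac{h+K\,E(\log\rho_0)^+}{d}\Big)P[G_0^c].
\]
\end{lemma}

\begin{proof}
Let $\psi(y)=\inf\{j>y:V(j)\ge V(y)+h\}$, and define the weights
\[
w_y=\ind[\psi(y)<\infty]\,\min\Big\{1,\ \frac1d\Big(\min_{y<j\le\psi(y)}V(j)-V(y)\Big)^+\Big\}.
\]
They form a stationary sequence, $w_y$ depends only on $(\omega_i)_{i>y}$, and $w_y\le(\log\rho_{y+1})^+/d$. Put
\[
\zeta=\inf\Big\{j\ge0:\sum_{y\ge0:\ \psi(y)\le j}w_y\ge1\Big\}.
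\]
The event $\{\zeta>j\}$ depends only on $(\omega_i)_{i\le j}$. We claim that $\zeta\le z$ and
\begin{equation}\label{weights}
1\le\sum_{y\in\mathcal Y,\ y<\zeta}w_y\le\sum_{0\le y<\zeta}w_y\le2+\frac hd .
\end{equation}

Let $y_0$ be the last minimizer of $V$ on $[0,z]$. As long as $y_i<z$, let $y_{i+1}$ be the last minimizer on $(y_i,z]$. The values $V(y_i)$ increase to $V(z)\ge V(y_0)+h+d$. Let $n$ be the first index with $V(y_n)\ge V(y_0)+d$. For $i<n$ we have $V(y_i)+h<\tilde V(z)$. Hence $y_i\in\mathcal Y$, $\psi(y_i)\le z$, and
\[
w_{y_i}\ge\min\{1,(V(y_{i+1})-V(y_i))/d\}.
\]
These weights add up to at least $1$. This proves that $\zeta\le z$, and it proves the lower bound in \eqref{weights} when $\zeta=z$. When $\zeta<z$, every $y\ge0$ with $\psi(y)\le\zeta$ belongs to $\mathcal Y$, and the lower bound follows from the definition of $\zeta$.

For the upper bound, the sites $y\ge0$ with $\psi(y)<\zeta$ have total weight less than $1$. Let $u_1<\dots<u_r$ be the other sites of $[0,\zeta)$ with positive weight, so that $u_i<\zeta\le\psi(u_i)$. For $i<r$ we have $d\,w_{u_i}\le V(u_{i+1})-V(u_i)$. Also $V(u_r)-V(u_1)<h$, because $u_r<\psi(u_1)$. These sites thus have total weight at most $h/d+1$, which proves \eqref{weights}.

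Since $w_y$ is independent of $\{\zeta>y\}$, the upper bound in \eqref{weights} gives $Ew_0\cdot E\zeta\le2+h/d$. Next, $\{\zeta>y-K\}$, $G_y$ and $w_y$ depend on disjoint parts of the environment. By the lower bound in \eqref{weights}, the probability in the lemma is at most
\[
E\sum_{y\ge0}\ind[\zeta>y-K]\,\ind[G_y^c]\,w_y=P[G_0^c]\;Ew_0\;(E\zeta+K).
\]
The two bounds on $Ew_0$ finish the proof.
\end{proof}

\subsection{Conclusion of the proof of Proposition \ref{wait}}
Let $s=0$ and $I=I_0^-(x)$. We may assume that $I<\infty$. Then $E\log(1-\omega_0)>-\infty$ by Lemma~\ref{rates}(b), so $(\log\rho_0)^-$ is integrable. Convention~\ref{orient} and the law of large numbers exclude $E\log\rho_0\in(0,\infty]$. Thus $\log\rho_0$ is integrable, with $E\log\rho_0\le0$.

Put $T_k=\max\{T_k^+(x),T_k^-(x)\}$. Let $Q_k$ be the number of steps made inside $[0,\infty)$ up to time $T_k$. It suffices to prove that
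\begin{equation}\label{half}
\limsup_{k\to\infty}k^{-1}\log Q_k\le I\quad\text{a.s.}
\end{equation}
Indeed, if $E\log\rho_0<0$, the walk makes only finitely many steps inside $(-\infty,0]$. If $E\log\rho_0=0$, the walk is recurrent \cite{Solomon}, and its mirror image also satisfies Convention~\ref{orient}. The mirror image has exponent $0$ by \eqref{nest}, the same $T_k$, and the same $I$ by the symmetry relation in Lemma~\ref{rates}(b). So \eqref{half} for the mirror image bounds $T_k-Q_k$.

\emph{Step 1: typical stretches.} Fix $\e>0$. By Lemma~\ref{rates}(b), there are even integers $0<L\le l$ such that $x'=L/l$ satisfies
\[
E\log p_l^-(x')>-l(I+\e),
\]
with $x'>x$ if $x<1$ and $x'=1$ if $x=1$. Put $r_j=\lceil(1+\e)^j\rceil$ and $K_j=r_jl$. Let $\Gamma_{j,y}$ be the set of paths $\gamma$ of $K_j$ steps from $y$ that stay in $(-\infty,y]$ and satisfy $\gamma_{il}\le y-iL$ for $i\le r_j$. There is $k_0$, independent of $j$, such that all these paths satisfy
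\begin{equation}\label{allk}
\gamma_0-\gamma_k\ge xk\qquad\text{for }k_0\le k\le K_j .
\end{equation}
For $x=1$ this is clear, and for $x<1$ it follows from $\gamma_0-\gamma_k\ge x'k-2l$. By the monotone coupling,
\[
\pr_y^\omega[\Gamma_{j,y}]\ge\prod_{i=0}^{r_j-1}p_l^-(x';y-iL).
\]
Let $G_{j,y}$ be the event that this product is at least $e^{-K_j(I+\e)}$. It depends only on the environment in $(y-K_j,y]$. We claim that
\begin{equation}\label{summable}
\sum_jP[G_{j,0}^c]<\infty .
\end{equation}
The sequence $\log p_l^-(x';-iL)$, $i\ge0$, is stationary, integrable and $l$-dependent. Take from it consecutive groups of $r_1,r_2,\dots$ terms, separated by gaps of $l$ terms. The $j$th group ends at an index $O(r_j)$. By the ergodic theorem, the group averages converge a.s.\ to $E\log p_l^-(x')$. So only finitely many of them are below $-l(I+\e)$. The groups are independent, and the second Borel--Cantelli lemma gives \eqref{summable}.

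\emph{Step 2: choice of the site.} Apply Lemma~\ref{select} with
\[
K=K_j,\qquad h=K_j(I+2\e),\qquad d=\e K_j .
\]
The factor in that lemma does not depend on $j$. By \eqref{summable}, for $P$-a.e.\ $\omega$ and all large $j$ there is $y\in\mathcal Y$ such that $G_{j,y}$ occurs. By Lemma~\ref{barrier}, $z=z(h+d)$ also satisfies $z+1\le e^{\e K_j/4}$ for large $j$. Fix such $\omega$, $j$ and $y$.

\emph{Step 3: the walk.} Let $\tilde\omega$ agree with $\omega$ except at $z$, where $\tilde\rho_z=e^{\tilde V(z)-V(z-1)}$. Then $\tilde\omega_z\ge\omega_z$, and the potential of $\tilde\omega$ up to $z$ is $\tilde V$. We mark all objects attached to $\tilde\omega$ with a tilde. Under the monotone coupling, $X$ and $\tilde X$ agree at all times before $\tilde\tau_{z+1}$.

Since $y\in\mathcal Y$, we have $\tilde S(y,z)\ge e^h$. Apply Lemma~\ref{excursion} in $\tilde\omega$ to $\Gamma_{j,y}$, with $a=K_j(I+\e)$ and $b=\e K_j/2$. By \eqref{allk}, outside an event of probability $4e^{-\e K_j/2}$,
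\[
T_k<\tilde\tau_{z+1}\qquad\text{for all }k_0\le k\le K_j .
\]
On the other hand, $\tilde V(i')-\tilde V(i)\le h+d$ whenever $0\le i\le i'\le z$. By \eqref{geom}, the mean number of steps of $\tilde X$ inside $[0,\infty)$ up to $\tilde\tau_{z+1}$ is at most
\[
2\sum_{i=0}^z\tilde S(i,z)\le2(z+1)^2e^{K_j(I+3\e)}.
\]
So this number exceeds $e^{K_j(I+4\e)}$ with probability at most $2e^{-\e K_j/2}$. By Borel--Cantelli under $\pr_0^\omega$, for all large $j$ we have $Q_k\le e^{K_j(I+4\e)}$ whenever $k_0\le k\le K_j$. Since $K_j/K_{j-1}\to1+\e$, the upper limit in \eqref{half} is at most $(1+\e)(I+4\e)$. Letting $\e\downarrow0$ completes the proof. \qed

\appendix
\section{A variational formula and examples}\label{app}

Under uniform ellipticity, $I_\theta^\pm$ is given by the annealed variational formula of \cite{CGZ} with the entropy divided by $\theta$. Write $H(\eta|P)$ for the specific relative entropy.

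\begin{prop}
Let $P$ be nestling, with $\omega_0\in[\kappa,1-\kappa]$ for some $\kappa>0$. For $\theta\in(0,1]$ and $x\in(0,1)$,
\[
I_\theta^\pm(x)=\inf_\eta\Big\{\sup_{\lambda>0}\Big(-\lambda-x\int\log\ex_0^\omega e^{-\lambda\tau_{\pm1}}\,\eta(d\omega)\Big)+\frac x\theta H(\eta|P)\Big\},
\]
where $\eta$ ranges over the stationary laws on $[\kappa,1-\kappa]^{\mathbb Z}$.
\end{prop}

\begin{proof}
Take the sign $+$. The function $g_\lambda(\omega)=\log\ex_0^\omega e^{-\lambda\tau_1}$ is continuous, with $\log\kappa\le g_\lambda+\lambda\le0$. Moreover, $\log\ex_0^\omega e^{-\lambda\tau_m}$ is the sum of $m$ consecutive shifts of $g_\lambda$. The process level large deviation principle and Varadhan's lemma \cite{DZ} give
\[
F(\lambda):=-\lim_{m\to\infty}\frac1m\log\|\ex_0^\omega e^{-\lambda\tau_m}\|_\theta=\inf_\eta\Big\{-\int g_\lambda\,d\eta+\frac{H(\eta|P)}\theta\Big\}.
\]
By Chebyshev's inequality, $I_\theta^+(x)\ge xF(\lambda)-\lambda$. Conversely, let $x'\mapsto cx'-\lambda_0$ be a supporting line of $I_\theta^+$ at $x$, so that $\lambda_0\ge0$. For $\lambda>\lambda_0$, \eqref{last} and Lemma~\ref{rates}(a) give
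\[
E\big(\ex_0^\omega e^{-\lambda\tau_m}\big)^\theta\le\sum_{t\ge m}\big(te^{C\sqrt t-(\lambda-\lambda_0)t-cm}\big)^\theta=O(e^{-\theta cm}).
\]
Thus $F(\lambda)\ge c$, and $I_\theta^+(x)=\sup_{\lambda>0}\{xF(\lambda)-\lambda\}$. The infima above may be restricted to the compact convex set $\{H(\cdot|P)\le-\log\kappa\}$. There the expression being optimized is concave and continuous in $\lambda$, and affine and lower semicontinuous in $\eta$. Sion's minimax theorem \cite{Sion} allows us to exchange the supremum and the infimum.
\end{proof}

Two uniformly elliptic examples show that the middle line of \eqref{defR} cannot be shortened.

\emph{The term $I_s^-$ is needed.} Let $\rho_0$ equal $16$ with probability $1/3$, and $1/16$ otherwise. Then $s=1/4$, and
\[
E(1-\omega_0)^s=\tfrac43\,17^{-1/4}>0.65>\tfrac{11}{17}=E\omega_0>E(1-\omega_0).
\]
Hence $I_s^-(1)<J(1)/s$, and the same holds near $1$ by continuity.

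\emph{The convex hull is needed.} Let $\omega_0$ equal $0.01$ with probability $0.99$, and $1-\delta$ otherwise. Put $c=-\log0.99$. As $\delta\downarrow0$, we have $s\to c/\log99\in(0,1)$. Inequality \eqref{cheb} with $L=\lambda=1$ gives $I_1^+(\frac12)\ge-1+\frac12\log50>c/2$. Its mirror image with $L=1$ gives, for every $\lambda>0$,
\[
sI_s^-(\tfrac12)\ge-s\lambda-\tfrac12\log\big(0.99+0.01(c_\lambda\delta)^s\big).
\]
So $\liminf_{\delta\downarrow0}sI_s^-(\frac12)\ge c/2$.

Next we bound $J(\frac12)$. Let $m=\lceil3k/4\rceil$. If $\omega_i=0.01$ throughout $(-m,0]$, then $q^-_{m,k}$ is bounded away from $0$. So $I_1^-(\frac34)\le\frac34c$ by Lemma~\ref{rates}(a). For $\delta=0$ the walk tends to $+\infty$, so $\pr^a[X_t\ge1]>e^{-c/2}$ for some $t\ge3$. This inequality persists for small $\delta$, and then $I_1^+(1/t)\le c/(2t)$ by \eqref{fekete}. Write $\frac12=\frac34u+(1-u)/t$ with $u\in(0,1)$. We obtain $J(\frac12)\le c/2-(1-u)c/(2t)$. Since $sI_s^-\le I_1^-$, it follows that for small $\delta>0$,
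\[
sR^+(\tfrac12)=J(\tfrac12)<\min\big\{I_1^+(\tfrac12),\ I_1^-(\tfrac12),\ sI_s^-(\tfrac12)\big\}.
\]

\end{document}
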